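\documentclass{amsart}
\usepackage{amsmath,amssymb,combelow,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\def\BK{\mathbb{K}}
\def\BN{\mathbb{N}}
\def\BQ{\mathbb{Q}}
\def\BZ{\mathbb{Z}}
\def\CG{\mathcal{G}}
\def\CO{\mathcal{O}}
\def\CS{\mathcal{S}}
\def\CV{\mathcal{V}}
\def\CW{\mathcal{W}}
\def\fg{\mathfrak{g}}
\def\tU{\widetilde{U}}
\def\bn{\boldsymbol{n}}
\def\bm{\boldsymbol{m}}
\def\ep{\varepsilon}
\def\bt{\bar{t}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\md}{mid}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Quantum loop groups for symmetrizable Cartan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relations that make the Hopf pairing of a quantum loop group non-degenerate, for a symmetrizable Cartan matrix $(c_{ij})$. We attach explicit zig-zag relations to each edge of the Dynkin diagram, and prove that they are all the relations if and only if, on each edge, one of $c_{ij},c_{ji}$ divides the other. In this case we give a minimal presentation and describe the shuffle algebra by wheel conditions. For a general matrix, we index the relations by certain polynomials attached to oriented graphs. Every oriented graph occurs, and a defining relation may involve arbitrarily many simple roots.
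\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $I$ be a finite totally ordered set, and let $(d_{ij})_{i,j\in I}$ be a symmetric integer matrix with
$$
d_{ii}=2d_i>0,\qquad d_{ij}\le 0\ \text{ for } i\neq j,\qquad c_{ij}=d_{ij}/d_i\in\BZ .
$$
Thus $(c_{ij})$ is the Cartan matrix of a symmetrizable Kac--Moody Lie algebra $\fg$. Take a field $\BK$ of characteristic $0$ and an element $q\in\BK^\times$ that is not a root of unity. Let $\tU$ be the algebra generated by the coefficients of $e_i(z)=\sum_{k\in\BZ}e_{i,k}z^{-k}$, subject to
\begin{equation}
\label{eqn:quad}
\begin{aligned}
e_i(z)e_j(w)(z-wq^{d_{ij}})&=e_j(w)e_i(z)(zq^{d_{ij}}-w) &&\text{if } d_{ij}\ne0,\\
e_i(z)e_j(w)&=e_j(w)e_i(z) &&\text{if } d_{ij}=0 .
\end{aligned}
\end{equation}
The positive half of the quantum loop group is
$$
U_q^+(L\fg)=\tU/I^+,
$$
where $I^+$ is the radical of the Drinfeld pairing between $\tU$ and its negative counterpart.\footnote{See \cite[Subsection 1.2]{N1} for the pairing and for the double $U_q(L\fg)$. There, the second line of \eqref{eqn:quad} is counted among the higher relations, which does not affect the quotient.} To present $U_q(L\fg)$, one needs generators of the ideal $I^+$.

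For the usual quantum group, the radical is generated by the quantum Serre relations \cite[Theorem 33.1.3]{Lu}, each of which involves two simple roots. In the loop case, explicit generators are known:
\begin{itemize}[leftmargin=*]
\item in finite type, by Negu\cb{t}--Tsymbaliuk \cite{NT};
\item for symmetric Cartan matrices, by Negu\cb{t} \cite[Theorem 1.4]{N1};
\item for strongly symmetrizable ones, meaning $d_{ij}\in\{0,-\max(d_i,d_j)\}$ for all $i\ne j$, by Negu\cb{t} \cite{N5} (see also \cite{NW}).
\end{itemize}
The non-symmetric case is posed as an open problem in \cite{N4}. We determine exactly how far relations like those of \cite{N1} reach, and what happens beyond that range.

\subsection{}
\label{sub:graph}
Let $\Gamma$ be the oriented graph with vertex set $I\times\BZ$ and arrows
$$
(i,h)\longrightarrow (j,h+d_{ij})\qquad\text{whenever } d_{ij}\neq 0 .
$$
A vertex $v=(i,h)$ has \textbf{color} $\iota(v)=i$ and \textbf{height} $h(v)=h$. We write $d_{uv}=d_{\iota(u)\iota(v)}$. An arrow is \textbf{horizontal} if $i=j$, and \textbf{diagonal} otherwise.

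A \textbf{configuration} $X$ is a finite multiset of vertices. We regard it as an oriented graph, in which the copies of a repeated vertex are distinct and carry the same arrows. A \textbf{word} on $X$ is an ordering $\sigma=v_1\dots v_n$ of its elements. Let $F(\sigma)$ be the set of \textbf{backward} arrows, those going from a later letter to an earlier one.

Attach a variable $z_v$ to each $v\in X$, and a variable $t_\gamma$ to each arrow. For a set $F$ of arrows, put $t^F=\prod_{\gamma\in F}t_\gamma$. A bar will denote the substitution
$$
t_\gamma\ \mapsto\ \bt_\gamma=q^{h(v)}z_v-q^{h(u)}z_u,\qquad \gamma:u\to v .
$$
We call a polynomial $P\in\BQ[t_\gamma]$ \textbf{admissible} if $\bar P=0$ and each monomial of $P$ involves at least one arrow from every oriented cycle of $X$. Since the $z_v$ can be rescaled, this notion makes sense for any oriented graph.

Fix a reference order on $X$ in which the colors weakly increase. Let $\sgn(\sigma)$ be $-1$ to the number of pairs $u,v$ with $d_{uv}\ne0$ whose order in $\sigma$ differs from the reference order. Set
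\begin{equation}
\label{eqn:epsilon}
\ep_\sigma=\sgn(\sigma)\prod_{a<b}\theta(v_b,v_a)\cdot e_{\iota(v_1)}(z_{v_1})\cdots e_{\iota(v_n)}(z_{v_n}),
\end{equation}
where
$$
\theta(v,u)=\begin{cases}1&\text{if } d_{uv}=0,\\ q^{-h(v)}&\text{if } u\to v,\\ z_v-z_uq^{-d_{uv}}&\text{otherwise.}\end{cases}
$$
If $M$ is a monomial of an admissible polynomial $P=\sum c_MM$, the arrows missing from $M$ form an acyclic graph. So some word $\sigma_M$ satisfies $t^{F(\sigma_M)}\mid M$, and we define
\begin{equation}
\label{eqn:rho}
\rho_P=\sum_M c_M\cdot\overline{M/t^{F(\sigma_M)}}\cdot\ep_{\sigma_M}.
\end{equation}

\subsection{}
\label{sub:zigzag}
A \textbf{string} is a path of horizontal arrows in $\Gamma$, possibly a single vertex. We identify it with the word that lists its vertices by increasing height.

Take $i<j$ with $d_{ij}\ne0$, and let $L=\operatorname{lcm}(d_i,d_j)$. Choose integers
$$
k,l\ge0,\qquad k+l=-d_{ij}/L=\gcd(c_{ij},c_{ji}),\qquad m\geq 1,
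$$
and put $x_\alpha=(i,L(2\alpha-k))$ and $y_\alpha=(j,L(2\alpha-l))$. The \textbf{zig-zag} $Z$ of multiplicity $m$ is the union of the string $S$ from $x_0$ to $x_{k+m-1}$ and the string $T$ from $y_0$ to $y_{l+m-1}$. We call it \textbf{essential} if $m=1$ or $kl>0$. Its diagonal arrows are the $a_\alpha$ and $b_\alpha$ in the $m$ trapezoids
\begin{equation}
\label{eqn:trapezoid}
x_\alpha\rightsquigarrow x_{k+\alpha}\xrightarrow{\ b_\alpha\ }y_\alpha\rightsquigarrow y_{l+\alpha}\xrightarrow{\ a_\alpha\ }x_\alpha,\qquad 0\le\alpha<m,
\end{equation}
where $\rightsquigarrow$ is a horizontal path. Let $A_\alpha=t_{a_\alpha}$ and $B_\alpha=t_{b_\alpha}$. Let $H_\alpha$ and $H'_\alpha$ be the sums of the $t_\gamma$ along the first and the second path in \eqref{eqn:trapezoid}. The polynomial
\begin{equation}
\label{eqn:pz}
P_Z=\begin{pmatrix}1&-1\end{pmatrix}
\begin{pmatrix}B_{m-1}&H'_{m-1}\\-H_{m-1}&-A_{m-1}\end{pmatrix}\cdots
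\begin{pmatrix}B_0&H'_0\\-H_0&-A_0\end{pmatrix}
\begin{pmatrix}1\\1\end{pmatrix}
\end{equation}
is admissible (Proposition \ref{prop:zigzag}), and we write $\rho_Z=\rho_{P_Z}$.

We call the Cartan matrix \textbf{divisible} if, whenever $d_{ij}\ne0$, one of $d_i,d_j$ divides the other. Equivalently, one of $c_{ij},c_{ji}$ divides the other.

\begin{theorem}
\label{thm:main}
The coefficients of the series $\rho_Z$ generate $I^+$ if and only if the Cartan matrix is divisible.

In that case, choose for each essential zig-zag $Z$ and each $d\in\BZ$ any one coefficient of $\rho_Z$ of degree $d$, where $\deg e_{i,k}=k$. The chosen elements form a minimal generating set of the ideal $I^+$.
\end{theorem}

Symmetric and strongly symmetrizable matrices are divisible. So are many matrices in neither class, such as $\left(\begin{smallmatrix}2&-2\\-4&2\end{smallmatrix}\right)$. All symmetrizable hyperbolic matrices of rank at least $3$ are divisible. The smallest non-divisible matrix is $\left(\begin{smallmatrix}2&-3\\-2&2\end{smallmatrix}\right)$. The minimality statement sharpens \cite{N1} already for symmetric matrices, since it decides exactly which zig-zags are needed.

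\subsection{}
For $\bn\in\BN^I$, let $\CV_{\bn}$ be the ring of Laurent polynomials in $n_i$ variables of each color $i$, symmetric in the variables of each color. Put
$$
\zeta_{ij}(z,w)=\begin{cases}\dfrac{z-wq^{-d_{ii}}}{z-w}&\text{if } i=j,\\[2mm] \pm(z-wq^{-d_{ij}})&\text{if } i\neq j \text{ and } d_{ij}\ne0,\\ 1&\text{if } d_{ij}=0,\end{cases}
$$
with the sign $+$ for $i<j$ and $-$ for $i>j$. The formula
\begin{equation}
\label{eqn:upsilon}
\Upsilon(e_{i_1,k_1}\cdots e_{i_n,k_n})=\Sym\Big[z_1^{k_1}\cdots z_n^{k_n}\prod_{a<b}\zeta_{i_ai_b}(z_a,z_b)\Big]
\end{equation}
defines an algebra homomorphism from $\tU$ to the Feigin--Odesskii shuffle algebra $\CV=\bigoplus\CV_{\bn}$ \cite{E,FO}. Here $z_a$ has color $i_a$, and $\Sym$ is the sum over color-preserving permutations. It is known that
\begin{equation}
\label{eqn:radical}
I^+=\operatorname{Ker}\Upsilon,
\end{equation}
see \cite[Theorem 1.2]{N2}. Indeed, the pairings of $\xi\in\tU$ with monomials in the negative generators are non-zero multiples of the coefficients in expansions of $\Upsilon(\xi)/\prod\zeta$. Hence $U_q^+(L\fg)$ is isomorphic to $\CS=\operatorname{Im}\Upsilon$.

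We say that $R\in\CV_{\bn}$ satisfies the \textbf{wheel condition} for $Z=S\cup T$ if
\begin{equation}
\label{eqn:wheel}
(w-w')^m\quad\text{divides}\quad R\Big|_{z_u=wq^{-h(u)}\ (u\in S),\ \ z_v=w'q^{-h(v)}\ (v\in T)} .
\end{equation}
The remaining variables of $R$ are left free. The condition is void if $R$ has too few variables.

\begin{theorem}
\label{thm:shuffle}
The algebra $\CS$ is the set of all elements of $\CV$ satisfying the wheel conditions for essential zig-zags if and only if the Cartan matrix is divisible.
\end{theorem}

\subsection{}
Without divisibility, the construction \eqref{eqn:rho} still produces all the relations.

\begin{theorem}
\label{thm:general}
For every symmetrizable Cartan matrix, $I^+$ is spanned by the coefficients of the series $\rho_P$, where $P$ runs over the admissible polynomials of all configurations.
\end{theorem}

One would like to narrow this down to a list of relations in two colors, as for the usual quantum group. That is impossible. In fact, there is no restriction on the graphs that appear.

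\begin{theorem}
\label{thm:universal}
Let $Q$ be an oriented graph on $\{1,\dots,N\}$ with no loops and at most one arrow between any two vertices. There exist a symmetrizable Cartan matrix of rank $N$ and strings $S_1,\dots,S_N$ of colors $1,\dots,N$ with the following properties.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item The diagonal arrows of $X=\bigcup S_i$ are one arrow from the top of $S_i$ to the bottom of $S_j$ for each arrow $i\to j$ of $Q$, and no others.
\item Setting the horizontal variables to $0$ maps the admissible polynomials of $X$ onto those of $Q$.
\item Near $w_1=\dots=w_N=1$, the specialization $z_v=w_iq^{-h(v)}$ ($v\in S_i$) maps $\CS$ onto the ideal generated by the products
\begin{equation}
\label{eqn:feedback}
\prod_{(i\to j)\in F(\sigma)}(w_i-w_j),\qquad \sigma \text{ an ordering of the vertices of } Q .
\end{equation}
\item If $Q$ is an oriented $N$-cycle, then $I^+$ is not generated by elements that each involve fewer than $N$ colors.
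\end{enumerate}
\end{theorem}

We do not give a closed list of minimal relations for non-divisible matrices. Theorem \ref{thm:general} reduces this problem to one about oriented graphs, and Theorem \ref{thm:universal} shows that a complete answer would have to cover all of them. For instance, the order of vanishing of the ideal \eqref{eqn:feedback} is the least number of arrows whose removal makes $Q$ acyclic, which is NP-hard to compute \cite{Ka}.

\subsection{}
Several ingredients come from earlier work. Zig-zags, and the idea of comparing strings by their midpoints, are due to \cite{N1}. Formula \eqref{eqn:pz} rewrites the sum over ``refined selections'' of that paper as a matrix product, and allows the two strings to have different steps. The graph $\Gamma$ is the one used in \cite{HL}.

The principle that relations are local, and depend only on the graph formed by the zeroes of the $\zeta$ functions, is from \cite{N2}, where generators are constructed recursively. Theorem \ref{thm:general} is a concrete form of this principle. Relations attached to single cycles appear in \cite{N3}. Specializing variables to strings is a standard technique, see \cite{FHHSY,NT}. Our proofs replace the contour integrals of \cite{N1} by a straightening procedure for words, and the only result they take from the literature is \eqref{eqn:upsilon}--\eqref{eqn:radical}.

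\subsection{}
The paper is organized as follows.
\begin{itemize}[leftmargin=*]
\item Section \ref{sec:shuffle} describes $\tU$ and $\Upsilon$ near a configuration.
\item Section \ref{sec:quantum} proves Theorem \ref{thm:general}, and shows that the relations $\rho_Z$ allow two strings to be exchanged.
\item Section \ref{sec:words} proves Theorems \ref{thm:main} and \ref{thm:shuffle} for divisible matrices.
\item Section \ref{sec:cycles} proves their converse parts, and Theorem \ref{thm:universal}.
\end{itemize}

\section{Shuffle algebras}
\label{sec:shuffle}

\noindent This Section sets up the local study of $\Upsilon$, for any symmetrizable Cartan matrix. All our statements are unaffected by field extension, so we assume that $\BK$ is algebraically closed.

\subsection{}
For a series $\rho$ and a Laurent polynomial $f$ in the same variables, let $\rho[f]$ be the constant term of $f\rho$. A color-symmetric $R$ acts on products of the series $e_i(z)$ by $\rho[f]\mapsto\rho[Rf]$. This makes the component $\tU_{\bn}$ a finitely generated $\CV_{\bn}$-module, and $\Upsilon$ is $\CV_{\bn}$-linear. Put
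$$
K=\operatorname{Ker}\Upsilon=I^+,\qquad K'=\sum_{i,k}(e_{i,k}K+Ke_{i,k}).
$$
Their components are submodules. By induction on $|\bn|$, homogeneous elements generate the ideal $K$ if and only if they span $K/K'$. They generate it minimally if and only if they form a basis of $K/K'$.

The numerator of $\zeta_{\iota(v)\iota(u)}(z_v,z_u)$ is $\pm\theta(v,u)\bt_\gamma$ if there is an arrow $\gamma:u\to v$, and $\pm\theta(v,u)$ otherwise. Suppose that $\sigma'$ is obtained from $\sigma$ by replacing adjacent letters $uv$ with $vu$. Then \eqref{eqn:quad} becomes the \textbf{swap rule}
\begin{equation}
\label{eqn:swap}
\ep_{\sigma'}=\begin{cases}\ep_\sigma&\text{if no arrow joins } u \text{ and } v,\\ \bt_\gamma\,\ep_\sigma&\text{if there is an arrow } \gamma:u\to v .\end{cases}
\end{equation}
(The graph $\Gamma$ has no $2$-cycles.) Likewise, \eqref{eqn:upsilon} becomes
\begin{equation}
\label{eqn:image}
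\Upsilon(\ep_\sigma[f])=\Sym\left[f\cdot\bt^{F(\sigma)}\cdot\frac{\prod_{u\ne v}\theta(u,v)}{\prod_{u<v,\ \iota(u)=\iota(v)}(z_u-z_v)}\right],
\end{equation}
where $<$ is the reference order.

\subsection{}
\label{sub:local}
A closed point of $\operatorname{Spec}\CV_{\bn}$ is a multiset of pairs $(i,p)\in I\times\BK^\times$. Write $p=sq^{-h}$, with one $s$ for each coset of $q^{\BZ}$, chosen so that the heights from different cosets are far apart. We obtain a configuration $X$ and scalars $p_v$ such that, at $z_v=p_v$, every $\bt_\gamma$ vanishes and no $\theta(v,u)$ does. We denote the point by $X$ too, and completion at $X$ by a subscript. Completion is exact, and two submodules with the same completions at all points are equal.

Let $\CO_X=\BK[[z_v-p_v]]_{v\in X}$, and let $G$ be the group permuting the copies of each repeated vertex. Then $\CV_X=\CO_X^G$. By the Chinese remainder theorem, completing a Laurent polynomial ring at $X$ gives the product of its completions at the preimages of $X$. Hence $\tU_X$ is spanned by symbols $f\ep_\sigma$ with $f\in\CO_X$. They are subject to \eqref{eqn:swap} and to the relabeling rule
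\begin{equation}
\label{eqn:relabel}
f\ep_\sigma=\sgn(g)\,g(f)\,\ep_{g\sigma},\qquad g\in G .
\end{equation}
After dividing $\Upsilon$ by a unit of $\CV_X$, which changes neither its kernel nor its image, \eqref{eqn:image} reads
\begin{equation}
\label{eqn:local}
\Upsilon(f\ep_\sigma)=\sum_{g\in G}g\big(f\,\bt^{F(\sigma)}/\Delta\big).
\end{equation}
Here $\Delta$ is the product of $z_u-z_v$ over the pairs $u<v$ of copies of the same vertex.

The Chinese remainder theorem has two further consequences. First, if all coefficients of a series $\sum g_\sigma\ep_\sigma$ lie in a submodule $J$, then $\sum fg_\sigma\ep_\sigma\in J_X$ for all $f\in\CO_X$. Second, if $J$ is an ideal whose components are submodules, the multiplication of $\tU/J$ extends continuously to completions. The product $\ep_\sigma\ep_\tau$ equals $\ep_{\sigma\tau}$ times a unit, which depends only on which letters belong to $\sigma$ and which to $\tau$.

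We write
$$
[\sigma]=\{f\ep_\sigma : f\in\CO_X\},
$$
a $\CV_X$-submodule of $(\tU/J)_X$ that depends only on the sequence of vertices. Submodules are closed. Therefore an inclusion $[\sigma]\subseteq\sum[\sigma']$ remains true after adding a common prefix and suffix to all the words.

\begin{lemma}
\label{lem:moves}
Let $u,v$ be vertices and let $S$ be a string.
\begin{enumerate}[leftmargin=*]
\item If there is no arrow $u\to v$, then $[uv]\subseteq[vu]$.
\item If $\gamma:u\to v$, then $[vu]$ consists of the elements $f\bt_\gamma\ep_{uv}$.
\item If $v\in S$, then $[vS]=[Sv]$.
\item The module $[S^r]$ is cyclic over the ring of symmetric power series in its letters.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) restate \eqref{eqn:swap}. If the transposition $g$ exchanges two adjacent copies of a vertex in $\sigma$, then \eqref{eqn:swap} and \eqref{eqn:relabel} give
\begin{equation}
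\label{eqn:skew}
f\ep_\sigma=-g(f)\ep_\sigma .
\end{equation}
Let $u\to v$ be horizontal. Every series in the variables of $uuv$ has the form $f_1+f_2\bt_\gamma$. Here $f_1,f_2$ are symmetric in the two copies of $u$, and $\gamma$ starts at the second copy. By \eqref{eqn:skew} we have $f_1\ep_{uuv}=0$, so (2) gives $[uuv]=[uvu]$. In the same way $[uvv]=[vuv]$. These identities and (1) show that $[vS]$ and $[Sv]$ both equal the module of the word obtained from $S$ by doubling $v$. This proves (3).

Write $S=u_1\dots u_n$. Repeated use of (3) gives $[S^r]=[u_1^r(u_2\dots u_n)^r]$, and so $[S^r]=[u_1^r\dots u_n^r]$ by induction. For the last word, \eqref{eqn:skew} shows that $f\ep_\sigma$ depends only on the antisymmetrization of $f$. That is a symmetric multiple of $\Delta$, which proves (4).
\end{proof}

\subsection{}
\label{sub:functional}
Suppose that $X$ has no repeated vertices. Then $\CV_X=\CO_X$, and $\tU_X$ is the $\CO_X$-module with generators $\ep_\sigma$ and relations \eqref{eqn:swap}. Moreover $\Upsilon(\ep_\sigma)=\bt^{F(\sigma)}$. If $F$ is minimal under inclusion among the sets $F(\sigma)$, then
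$$
\ell_F(f\ep_\sigma)=\begin{cases}f(X)&\text{if } F(\sigma)=F,\\0&\text{otherwise}\end{cases}
$$
is well defined on $\tU_X$, where $f(X)$ is the constant term. Indeed, both sides of $\ep_{\sigma'}=\bt_\gamma\ep_\sigma$ are sent to $0$. Finally, $K'_X$ is generated by the subsets $\ep_vK_{X-v}$ and $K_{X-v}\ep_v$, for $v\in X$.

\section{Quantum loop groups}
\label{sec:quantum}

\noindent We now turn to the relations \eqref{eqn:rho}. The Cartan matrix is still an arbitrary symmetrizable one.

\begin{proposition}
\label{prop:rho}
The series $\rho_P$ does not depend on the choice of the words $\sigma_M$, and its coefficients lie in $K$.
\end{proposition}

\begin{proof}
The possible words $\sigma_M$ are the linear extensions of an acyclic graph. Any two of them are connected, through such extensions, by swaps of adjacent letters. By \eqref{eqn:swap}, these swaps do not change $\overline{M/t^{F(\sigma)}}\,\ep_\sigma$. By \eqref{eqn:image}, $\Upsilon(\rho_P[f])$ is the symmetrization of a multiple of $\bar P=0$.
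\end{proof}

If $X$ is acyclic and $F(\sigma_0)=\varnothing$, the same argument gives $\ep_\sigma=\bt^{F(\sigma)}\ep_{\sigma_0}$ for all $\sigma$. Hence
\begin{equation}
\label{eqn:acyclic}
K_X=0\qquad\text{if $X$ is acyclic and has no repeated vertices.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The coefficients of the $\rho_P$ span a submodule of each $K_{\bn}$, so we may work at a point $X$. Let $\xi=\sum f_\sigma\ep_\sigma\in K_X$. Averaging over $G$ by means of \eqref{eqn:relabel}, we may assume that $\sum f_\sigma\bt^{F(\sigma)}$ is antisymmetric under $G$. Then \eqref{eqn:local} shows that $\sum f_\sigma\bt^{F(\sigma)}=0$.

The subring $\BQ[\bt_\gamma]$ is a polynomial ring on part of a system of local coordinates, so $\CO_X$ is flat over it. Therefore $(f_\sigma)$ is an $\CO_X$-linear combination of tuples $(\bar P_\sigma)$, where $P_\sigma\in\BQ[t_\gamma]$ and $\sum\bar P_\sigma\bt^{F(\sigma)}=0$. For each such tuple, $P=\sum P_\sigma t^{F(\sigma)}$ is admissible, and $\rho_P=\sum\bar P_\sigma\ep_\sigma$ by Proposition \ref{prop:rho}.
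\end{proof}

\subsection{}
Let $S,T$ be strings of different colors. A word on $S\cup T$ is \textbf{broken} if it has a backward horizontal arrow. Let $\Br(S,T)$ be the sum of the modules $[\sigma]$ over the broken words. We write $\#(S\to T)$ for the number of arrows from $S$ to $T$.

\begin{proposition}
\label{prop:zigzag}
For each zig-zag $Z=S\cup T$, the polynomial $P_Z$ is admissible, and
\begin{equation}
\label{eqn:leading}
\rho_Z=\ep_{TS}-(-1)^m\ep_{ST}+(\text{multiples of } \ep_\sigma \text{ with } \sigma \text{ broken}).
\end{equation}
\end{proposition}

\begin{proof}
Each trapezoid is a cycle, so $\bar A_\alpha+\bar B_\alpha+\bar H_\alpha+\bar H'_\alpha=0$. After the substitution, $(1,1)^{\mathrm t}$ is therefore an eigenvector of every matrix in \eqref{eqn:pz}. This gives $\bar P_Z=0$.

A cycle without repeated vertices consists of disjoint intervals $S_1<\dots<S_r$ of $S$ and $T_1<\dots<T_r$ of $T$, joined by diagonal arrows. All diagonal arrows lower the height by the same amount. So $S_a$ is followed by $T_a$, and $T_a$ by $S_a$, which forces $r=1$. Thus the cycle has just two diagonal arrows, say $b_\alpha$ and $a_{\alpha'}$.

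A monomial of $P_Z$ takes one variable from one entry of each matrix. The column used in the matrix $\beta$ equals the row used in the matrix $\beta-1$. Suppose that a monomial avoids our cycle.
\begin{itemize}[leftmargin=*]
\item If $\alpha=\alpha'$, the cycle is a trapezoid and contains all the variables of the matrix $\alpha$. This is a contradiction.
\item If $\alpha<\alpha'$, the cycle contains the arrows of $H'_\beta$ for $\alpha\le\beta\le\alpha'$. In the matrix $\alpha'$ the monomial avoids $A$ and $H'$, so it uses the first column. It must then use $B_{\alpha'-1},\dots,B_\alpha$, which is a contradiction.
\item If $\alpha>\alpha'$, the cycle contains the arrows of $H_\beta$ for $\alpha'\le\beta\le\alpha$. In the matrix $\alpha$ the monomial uses the second column. It must then use $A_{\alpha-1},\dots,A_{\alpha'}$, again a contradiction.
\end{itemize}
So $P_Z$ is admissible.

Its terms without horizontal variables are $\prod B_\alpha=t^{F(TS)}$ and $-(-1)^m\prod A_\alpha=-(-1)^mt^{F(ST)}$. Any other monomial $M$ omits both $A_\beta$ and $B_\beta$ for some $\beta$. The trapezoid $\beta$ must have a backward arrow in $\sigma_M$, and this arrow can only be horizontal.
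\end{proof}

From now on, the word zig-zag also refers to translates in height of those in Subsection \ref{sub:zigzag intro}.

\begin{lemma}
\label{lem:core}
Let $S,T$ have different colors, and let $1\le m=\#(S\to T)\le\#(T\to S)$. Then there are substrings $S^\circ\subseteq S$ and $T^\circ\subseteq T$ that form a zig-zag of multiplicity $m$ and contain all the arrows from $S$ to $T$.
\end{lemma}

\begin{proof}
Let the colors be $i$ and $j$, in either order, and put $D=-d_{ij}$. The heights of the sources of the arrows $S\to T$ form a progression of step $2L$. Let $h$ be the lowest of them, and define $h'$ similarly for $T\to S$. We have $h'\equiv h-D \pmod{2d_j}$ and $h'-D\equiv h\pmod{2d_i}$. Since $L\mid D$, it follows that $h'\equiv h\pm D\pmod{2L}$.

If $h'>h+D$, then $h'-2L$ lies between $h-D$ and $h'$, and $h'-2L-D$ lies between $h$ and $h'-D$. This gives a lower arrow $T\to S$, which is impossible. So $h'\le h+D$, and by symmetry $h\le h'+D$. Now let $S^\circ$ run from $h'-D$ to $h+2L(m-1)$, and let $T^\circ$ run from $h-D$ to $h'+2L(m-1)$. This is the zig-zag with $2Lk=h+D-h'$ and $2Ll=h'+D-h$.
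\end{proof}

\subsection{}
\label{sub:convention}
Fix a point $X$ with $n$ letters. Until the end of Section \ref{sec:words}, the modules $[\sigma]$ are taken modulo the ideal $J$ generated by all $K_{\bm}$ with $|\bm|<n$. Thus $(\tU/J)_X=\tU_X/K'_X$.

We call $X$ \textbf{exceptional} if it is an essential zig-zag. A pair of strings $S,T\subseteq X$ of different colors is \textbf{available} unless $X$ is exceptional and $S\cup T=X$.

\begin{proposition}
\label{prop:exchange}
If the pair $S,T$ is available and $\#(S\to T)\le\#(T\to S)$, then
$$
[ST]\subseteq[TS]+\Br(S,T).
$$
\end{proposition}

\begin{proof}
If $\#(S\to T)=0$, apply Lemma \ref{lem:moves}(1). Otherwise, write $S=S^-S^\circ S^+$ and $T=T^-T^\circ T^+$ as in Lemma \ref{lem:core}. Lemma \ref{lem:moves}(1) gives
$$
[ST]\subseteq[T^-S^-S^\circ T^\circ T^+S^+],\qquad [T^-S^-T^\circ S^\circ T^+S^+]\subseteq[TS].
$$
So it suffices to treat the pair $S^\circ,T^\circ$. If this zig-zag is essential, then it is smaller than $X$. Its relation therefore lies in $J$, and \eqref{eqn:leading} gives the claim.

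If it is not essential, then $m\ge2$, and one of the two strings, say $S^\circ$, meets each trapezoid in a single vertex. Each $u\in S^\circ$ is then joined to $T^\circ$ by no arrows, or by exactly one in each direction. Zig-zags of multiplicity $1$ are essential, so the cases already proved give $[uT^\circ]\subseteq[T^\circ u]+\Br(u,T^\circ)$. Move the letters of $S^\circ$ across $T^\circ$ one at a time. If the roles are reversed, move the letters of $T^\circ$ across $S^\circ$ instead.
\end{proof}

\section{Words}
\label{sec:words}

\noindent Throughout this Section, the Cartan matrix is divisible. We rewrite every word in terms of concatenations of strings, and then show that $\Upsilon$ separates these concatenations.

\subsection{}
Let $\md(S)$ be the average height of a string $S$. Divisibility is used only through the following statement.

\begin{lemma}
\label{lem:midpoint}
If $S,T$ have different colors and $\md(S)\le\md(T)$, then $\#(S\to T)\le\#(T\to S)$.
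\end{lemma}

\begin{proof}
Let the colors be $i,j$, and assume that $D=-d_{ij}>0$. Negating heights reverses all arrows. Replacing $(S,T)$ by $(-T,-S)$ if necessary, we may assume that $d_i\mid d_j$. Identify strings with their sets of heights. Let $\widetilde T$ be the infinite progression of step $2d_j$ that contains $T$, and let $E=\{h\in\widetilde T: h+D\in S\}$. Then
$$
\#(S\to T)=|T\cap E|,\qquad \#(T\to S)=|T\cap(E+2D)| .
$$
We may assume that $E\neq\varnothing$. Since $d_i\mid d_j$, the set $E+D$ consists of all elements of $\widetilde T+D$ between the ends of $S$. Hence
$$
\md(E)+D<\md(S)+d_j\le\md(T)+d_j .
$$
Both $\md(E)+D$ and $\md(T)$ are congruent to the elements of $\widetilde T$ modulo $d_j$, so $\md(E)+D\le\md(T)$. Thus $\md(E+2D)$ is at least as close to $\md(T)$ as $\md(E)$ is. The overlap of two intervals of given lengths weakly decreases with the distance between their midpoints, and the claim follows.
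\end{proof}

\subsection{}
Define
$$
\area(v_1\dots v_n)=\sum_{a<b}\big(h(v_a)-h(v_b)\big).
$$
Rearranging a block of consecutive letters changes the area of the word and the area of the block by the same amount. Exchanging two adjacent blocks increases the area exactly when the block moved to the left has the greater average height.

Every word splits uniquely into maximal strings, which we call its \textbf{runs}. A concatenation of strings is \textbf{ordered} if their midpoints weakly decrease. In that case these strings are its runs.

\begin{lemma}
\label{lem:area}
Among the shuffles of given strings, the area is maximal exactly on the ordered concatenations.
\end{lemma}

\begin{proof}
Consider two of the strings, $S$ and $T$. Let $Y$ be the set of $(u,v)\in S\times T$ such that $u$ precedes $v$. Up to a constant, these two strings contribute $2\sum_Y(h(u)-h(v))$ to the area. For fixed $v$, the letters $u$ in question form an initial segment of $S$. For fixed $u$, the letters $v$ form a final segment of $T$. Hence
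$$
\sum_Y\big(h(u)-h(v)\big)\le|Y|\cdot\big(\md(S)-\md(T)\big),
$$
with equality only if $Y$ is empty or all of $S\times T$. So the contribution is maximal exactly when one string entirely precedes the other and has weakly larger midpoint. Ordered concatenations are the shuffles that achieve this for all pairs at once.
\end{proof}

\begin{lemma}
\label{lem:broken}
For strings $S,T\subseteq X$ of different colors, $\Br(S,T)$ lies in the sum of the $[\sigma]$ with $\area(\sigma)>\max(\area(ST),\area(TS))$.
\end{lemma}

\begin{proof}
Let $\sigma$ be broken. If it is an ordered concatenation, then $ST$ and $TS$ are shuffles of its runs. They are not ordered concatenations of these runs, since $S$ or $T$ contains several runs. So Lemma \ref{lem:area} applies.

Otherwise, $\sigma$ has adjacent runs $E,E'$ with $\md(E)<\md(E')$. If they have the same color, no arrow joins them, and we may exchange them. If their colors differ, they form an available pair, because $E\cup E'\ne S\cup T$. Then $[EE']\subseteq[E'E]+\Br(E,E')$ by Lemma \ref{lem:midpoint} and Proposition \ref{prop:exchange}.

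In either case, each resulting word has more backward horizontal arrows than $\sigma$, or has the same ones and larger area. So this process terminates.
\end{proof}

\subsection{}
Order all strings by decreasing midpoint. Break ties by putting the larger color first, and then in any fixed way. For a decomposition $\lambda$ of $X$ into strings $S_1,\dots,S_r$, listed in this order, we call
$$
\sigma_\lambda=S_1\dots S_r
$$
a \textbf{standard} word, and write $\area(\lambda)=\area(\sigma_\lambda)$. Decompositions that differ by $G$ are identified. Let $\CG_N$ be the sum of the $[\sigma_\lambda]$ with $\area(\lambda)\ge N$, and let $\CG$ be the sum of all the $[\sigma_\lambda]$.

If $X=S\cup T$ is exceptional, with notation as in Subsection \ref{sub:zigzag}, then $\md(S)=\md(T)$. So $TS$ is standard and $ST$ is not. By Lemma \ref{lem:area}, every standard word has area at least $\area(ST)$.

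\begin{proposition}
\label{prop:straighten}
If $X$ is not exceptional, then $[\sigma]\subseteq\CG_{\area(\sigma)}$ for all words $\sigma$. If $X=S\cup T$ is exceptional, the same holds when $\area(\sigma)>\area(ST)$, and $[\sigma]\subseteq\CG+[ST]$ for all $\sigma$.
\end{proposition}

\begin{proof}
We use descending induction on the area. First suppose that $\sigma$ has adjacent runs $E,E'$ with $\md(E)<\md(E')$. We claim that $[EE']$ lies in a sum of modules of words of larger area.

If the colors differ, the pair is available because the midpoints differ. The claim then follows from Lemma \ref{lem:midpoint}, Proposition \ref{prop:exchange} and Lemma \ref{lem:broken}. If the colors agree, there are three cases.
\begin{itemize}[leftmargin=*]
\item The strings are disjoint. As $EE'$ is not a string, there is no arrow from $E$ to $E'$. So $[EE']\subseteq[E'E]$.
\item One string contains the other. Then $[EE']=[E'E]$ by Lemma \ref{lem:moves}(3).
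\item We have $E=E_1E_2$ and $E'=E_2E_3$, with all three parts non-empty. Then $[EE']=[E_1E'E_2]$ by Lemma \ref{lem:moves}(3). The area has increased, since $\md(E_2)<\md(E')$.
\end{itemize}

Now suppose that $\sigma$ is an ordered concatenation. It becomes standard after exchanging adjacent strings with equal midpoints. Two such strings of the same color are nested or have no arrows between them, so they commute. Two such strings of different colors commute up to words of larger area, by the three results quoted above. The only pair for which this fails is the unavailable one, which accounts for the term $[ST]$.
\end{proof}

\subsection{}
For $\lambda=(S_1,\dots,S_r)$, define
$$
\pi_\lambda:\CO_X\to\BK[[w_1-1,\dots,w_r-1]],\qquad z_v\mapsto p_vw_a\quad(v\in S_a).
$$
The kernel of $\pi_\lambda$ is generated by the $\bt_\gamma$ for the arrows inside the strings $S_a$. Also $\pi_\lambda(\Delta)\neq0$. So $\pi_\lambda$ kills the term of \eqref{eqn:local} indexed by $g$, unless $g\sigma$ is a shuffle of $S_1,\dots,S_r$. Lemma \ref{lem:area} now gives
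\begin{equation}
\label{eqn:triangular}
\pi_\lambda\Upsilon[\sigma_\mu]=0\qquad\text{if } \mu\ne\lambda \text{ and } \area(\mu)\ge\area(\lambda).
\end{equation}
For $\mu=\lambda$, the surviving $g$ are those in the group $\Aut\lambda$ of permutations of equal strings. Thus, up to a non-zero constant,
\begin{equation}
\label{eqn:diagonal}
\pi_\lambda\Upsilon(f\ep_{\sigma_\lambda})=\sum_{g\in\Aut\lambda}g\Big(\pi_\lambda(f)\prod_{a<b}(w_a-w_b)^{\kappa_{ab}}\Big),
\end{equation}
where $\kappa_{ab}=\#(S_b\to S_a)-|S_a\cap S_b|$, and the intersection counts common vertices of $\Gamma$.

Call two strings of the same color \textbf{linked} if their union is a string and neither contains the other. For $a<b$ we have
\begin{equation}
\label{eqn:kappa}
\kappa_{ab}=\begin{cases}\min\big(\#(S_a\to S_b),\#(S_b\to S_a)\big)&\text{if the colors differ},\\ -1&\text{if } S_a=S_b,\\ 1&\text{if } S_a,S_b \text{ are linked},\\0&\text{otherwise.}\end{cases}
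\end{equation}
The first line is Lemma \ref{lem:midpoint}. For equal colors, $\kappa_{ab}$ is $1$ if $S_a$ contains the successor of the top of $S_b$, minus $1$ if $S_a$ contains the bottom of $S_b$. Since $\md(S_b)\le\md(S_a)$, this gives the other lines. Consequently
\begin{equation}
\label{eqn:graded}
\pi_\lambda\Upsilon[\sigma_\lambda]=\prod_{a<b,\ S_a\ne S_b}(w_a-w_b)^{\kappa_{ab}}\cdot\BK[[w_1-1,\dots,w_r-1]]^{\Aut\lambda}.
\end{equation}

\begin{proposition}
\label{prop:injective}
The map $\Upsilon$ is injective on $\CG$.
\end{proposition}

\begin{proof}
Suppose that $0\ne\xi\in\CG$ and $\Upsilon(\xi)=0$. Take the largest $N$ with $\xi\in\CG_N$, and write $\xi=\sum\xi_\lambda$ with $\xi_\lambda\in[\sigma_\lambda]$ and $\area(\lambda)\geq N$. Fix $\lambda$ of area $N$. By \eqref{eqn:triangular}, $\pi_\lambda\Upsilon(\xi_\lambda)=0$.

Apply Lemma \ref{lem:moves}(4) to each block of equal strings in $\sigma_\lambda$. We obtain $f_0\in\CO_X$ such that every element of $[\sigma_\lambda]$ has the form $ff_0\ep_{\sigma_\lambda}$, with $f$ symmetric within each block. Then $\pi_\lambda(f)$ is invariant under $\Aut\lambda$, so \eqref{eqn:diagonal} gives
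$$
\pi_\lambda\Upsilon(ff_0\ep_{\sigma_\lambda})=\pi_\lambda(f)\cdot\pi_\lambda\Upsilon(f_0\ep_{\sigma_\lambda}).
$$
The last factor is non-zero by \eqref{eqn:graded}. So for the element $\xi_\lambda$ we have $\pi_\lambda(f)=0$.

It follows that $\xi_\lambda$ is a sum of elements $f'\bt_\gamma\ep_{\sigma_\lambda}$, where $\gamma$ is a horizontal arrow between adjacent letters. By Lemma \ref{lem:moves}(2), these lie in modules of words of area greater than $N$. Proposition \ref{prop:straighten} puts them in $\CG_{N+1}$. Hence $\xi\in\CG_{N+1}$, a contradiction.
\end{proof}

Propositions \ref{prop:straighten} and \ref{prop:injective} imply that
\begin{equation}
\label{eqn:generic}
K_X=K'_X\qquad\text{if $X$ is not exceptional.}
\end{equation}
It remains to study the exceptional points. These are the points $z_v=sq^{-h(v)}$, where $v$ runs over an essential zig-zag and $s\in\BK^\times$.

\begin{proposition}
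\label{prop:exceptional}
Let $X$ be an exceptional point, given by $Z=S\cup T$. The module $K_X/K'_X$ is non-zero and is killed by every $\bt_\gamma$. It is generated by $\rho_Z[\tau]$, for any Laurent monomial $\tau$.
\end{proposition}

\begin{proof}
\emph{Step 1: the module is cyclic and killed by the $\bt_\gamma$.} By Propositions \ref{prop:straighten} and \ref{prop:injective}, it embeds in $(\CG+[ST])/\CG$. This quotient is generated by $\ep_{ST}$. We have $[TS]+\Br(S,T)\subseteq\CG$ by Lemma \ref{lem:broken} and Proposition \ref{prop:straighten}. So \eqref{eqn:leading} shows that the embedding is an isomorphism.

For horizontal $\gamma$, we have $\bt_\gamma[ST]\subseteq\Br(S,T)$. Next write $T=y_0T'$. Moving $y_0$ to the left gives $\bt_{b_0}[ST]\subseteq[y_0ST']$. If $T'$ is empty, this is $[TS]$. Otherwise, $\#(S\to T')=m-1\le\#(T'\to S)$, and Proposition \ref{prop:exchange} gives $[y_0ST']\subseteq[TS]+\Br(S,T)$. The arrows just considered form a spanning tree of $Z$, so every $\bt_\gamma$ kills the module.

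\emph{Step 2: a functional that kills $K'_X$.} The set $F=F(ST)=\{a_0,\dots,a_{m-1}\}$ is minimal, since each $F(\sigma)$ meets each trapezoid. Let $\ell=\ell_F$, as in Subsection \ref{sub:functional}. If $m=1$, then $Z$ is a single cycle, and $K'_X=0$ by \eqref{eqn:acyclic}. So assume that $m\ge2$, and hence $k,l\ge1$.

A word with $F(\sigma)=F$ begins with $x_0$ and ends with $y=y_{l+m-1}$. It is therefore enough to show that $\ell$ kills $\ep_{x_0}K_{X-x_0}$ and $K_{X-y}\ep_y$.

Let $\xi=\sum f_\sigma\ep_\sigma\in K_{X-x_0}$, so that $\sum f_\sigma\bt^{F(\sigma)}=0$. Specialize this identity at the strings $S-x_0$ and $T$, with variables $w,w'$. Only unbroken words survive, and each diagonal $\bt_\gamma$ becomes a non-zero multiple of $w-w'$. Since $k\geq 1$, any two neighbors in the sequence
$$
b_0,\ a_1,\ b_1,\ \dots,\ a_{m-1},\ b_{m-1}
$$
are the diagonal arrows of a cycle in $X-x_0$. An unbroken word must have one of any two neighbors backward. So it has at least $m-1$ backward arrows, with equality only if $F(\sigma)=\{a_1,\dots,a_{m-1}\}$. Divide by $(w-w')^{m-1}$ and set $w=w'=1$. We find that the constant terms of the $f_\sigma$, over the words with this value of $F(\sigma)$, add up to $0$. As $F(x_0\sigma)=F(\sigma)\cup\{a_0\}$, this says that $\ell(\ep_{x_0}\xi)=0$.

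The argument for $K_{X-y}\ep_y$ is the same. It uses $l\ge1$ and the sequence $b_0,a_0,b_1,\dots,a_{m-2},b_{m-1}$.

\emph{Step 3: $\ell(\rho_Z[\tau])\ne0$.} The image of $\rho_Z[\tau]$ in $\tU_X$ is a sum over the color-preserving permutations $g$ of $Z$. In the term indexed by $g$, each $z_v$ is expanded near $p_{g(v)}$, and a word $\sigma$ of $\rho_Z$ contributes to $[g\sigma]$.

Suppose that $\ell$ is non-zero on this contribution. Then $g\sigma$ is unbroken. So if $g(u)\to g(v)$ is horizontal, then $u$ precedes $v$ in $\sigma$, and $\theta(v,u)$ occurs in \eqref{eqn:epsilon}. This factor vanishes at our point unless $u\to v$. Thus $g^{-1}$ preserves horizontal arrows, and $g$ is the identity. By \eqref{eqn:leading}, we conclude that $\ell(\rho_Z[\tau])=\pm\tau(X)\ne0$.

So $\ell$ is a non-zero module map from the cyclic module $K_X/K'_X$ to the residue field. Any element on which it does not vanish is a generator.
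\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for divisible matrices]
A zig-zag has
\begin{equation}
\label{eqn:degree}
n_i=1+\frac L{d_i}(k+m-1),\qquad n_j=1+\frac L{d_j}(l+m-1)
\end{equation}
vertices of colors $i$ and $j$. Since $k+l$ is fixed, each $\bn$ is the degree of at most one essential zig-zag, up to translation. If there is none, then $K_{\bn}=K'_{\bn}$ by \eqref{eqn:generic}.

Suppose that there is one, $Z$. The substitution $z_v=sq^{-h(v)}$ maps $\CV_{\bn}$ onto $\BK[s^{\pm1}]$, because it sends $\sum_{v\in S}z_v^{\pm1}$ to a non-zero multiple of $s^{\pm1}$. By \eqref{eqn:generic} and Proposition \ref{prop:exceptional}, its kernel kills $K_{\bn}/K'_{\bn}$. Moreover, this module is non-zero and is generated by any single coefficient of $\rho_Z$.

These coefficients are homogeneous, and they occur in every degree. A non-zero cyclic graded $\BK[s^{\pm1}]$-module has dimension $1$ in each degree. So the chosen coefficients form a basis of $K/K'$.
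\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shuffle} for divisible matrices]
Let $\CW_{\bn}\subseteq\CV_{\bn}$ be the ideal defined by the wheel conditions for essential zig-zags. Its elements satisfy the remaining wheel conditions as well. For instance, let $k=0$, and specialize only the variables of $T$. The conditions of multiplicity $1$ give $m$ distinct linear factors, one in each variable $z_{x_\alpha}$. Their product specializes to a multiple of $(w-w')^m$. The case $l=0$ is symmetric.

We have $\CS\subseteq\CW$. Indeed, a term of \eqref{eqn:upsilon} vanishes under the specialization \eqref{eqn:wheel} if it orders the variables of $Z$ in a broken way. Otherwise, it has a backward diagonal arrow in each trapezoid, and each such arrow gives a factor $w-w'$. The denominators are coprime to $w-w'$.

For the converse, take a point $X$ and $R\in\CW_X$. Suppose that $\pi_\mu(R)=0$ whenever $\area(\mu)<N$. We claim that $\pi_\lambda(R)$ lies in \eqref{eqn:graded} whenever $\area(\lambda)=N$. It is invariant under $\Aut\lambda$. For strings of different colors, it is divisible by $(w_a-w_b)^{\kappa_{ab}}$, by Lemma \ref{lem:core} and the wheel conditions.

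Now let $S_a,S_b$ be linked. Let $\mu$ be obtained from $\lambda$ by replacing them with their union and their intersection, omitting the latter if it is empty. Whichever of these two comes first, $\sigma_\mu$ is a shuffle of the strings of $\lambda$. Its runs differ from those of $\sigma_\lambda$, so $\area(\mu)<N$ by Lemma \ref{lem:area}. The restriction of $\pi_\lambda(R)$ to $w_a=w_b$ is a specialization of $\pi_\mu(R)=0$. Hence $w_a-w_b$ divides $\pi_\lambda(R)$, and the claim follows from \eqref{eqn:kappa}.

By the claim and \eqref{eqn:triangular}, we can subtract an element of $\CS_X$ from $R$ so that $\pi_\mu(R)=0$ whenever $\area(\mu)\le N$. Iterating, we arrange this for all $\mu$. For the decomposition into single vertices, $\pi_\mu$ is injective. So $\CW_X=\CS_X$.
\end{proof}

\section{Cycles}
\label{sec:cycles}

\noindent We now drop the divisibility assumption. The new relations come from cycles of $\Gamma$ that have no chords.

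\begin{lemma}
\label{lem:cycle}
Let $Y$ be a configuration of degree $\bn$ without repeated vertices, whose graph is a single oriented cycle. Then $K_{\bn}\ne K'_{\bn}$, and every element of $\CS_{\bn}$ vanishes at the point $z_v=q^{-h(v)}$, $v\in Y$.
\end{lemma}

\begin{proof}
The polynomial $P=\sum_\gamma t_\gamma$ is admissible. For any arrow $\gamma$, the functional $\ell_{\{\gamma\}}$ takes the value $1$ on $\rho_P\in K_Y$. On the other hand, $K'_Y=0$ by \eqref{eqn:acyclic}. The last claim follows from \eqref{eqn:local}, since every $F(\sigma)$ is non-empty.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:main} and \ref{thm:shuffle}]
Suppose that $d_{ij}\neq0$ and that neither of $d_i,d_j$ divides the other. Write
$$
d_i=ga,\qquad d_j=gb,\qquad -d_{ij}=cgab,
$$
with $a,b\ge2$ coprime and $c\ge1$. Take strings $S_1,T_1,S_2,T_2$ of colors $i,j,i,j$, having respectively
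$$
k_1=(c-1)b+1,\qquad l_1=1,\qquad k_2=cb-1,\qquad l_2=a-1
$$
horizontal arrows. Place them so that a diagonal arrow leads from the top of each string to the bottom of the next. They close up into a cycle $Y$, because $2a(k_1+k_2)+2b(l_1+l_2)=4cab$.

The bottoms of $S_1$ and $S_2$ differ by $2g(ak_1+bl_1-cab)$, which is not a multiple of $2d_i$. The bottoms of $T_1$ and $T_2$ differ by $2g(bl_1+ak_2-cab)$, which is not a multiple of $2d_j$. So the four strings are disjoint, and no horizontal arrow joins two of them.

Any two strings $E,E'$ of different colors are consecutive on the cycle, say with $E$ first. There is no second arrow from $E$ to $E'$, since the given one joins the top of $E$ to the bottom of $E'$. An arrow from $E'$ to $E$ would close a cycle with two diagonal arrows. This cycle would have $k'<cb$ horizontal arrows of color $i$ and $l'<a$ of color $j$, where $ak'+bl'=cab$. Then $a\mid l'$, so $l'=0$ and $k'=cb$, a contradiction.

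Hence Lemma \ref{lem:cycle} applies to $Y$. Its degree $\bn$ involves only the colors $i,j$, and $n_j=a+2$. By \eqref{eqn:degree}, a zig-zag in these colors has $n_j\equiv1\pmod a$. So no $\rho_Z$ has degree $\bn$, although $K_{\bn}\ne K'_{\bn}$. Therefore the $\rho_Z$ do not generate $I^+$.

Moreover, $Y$ contains no zig-zag, since its only cycle is $Y$ itself. For each of the finitely many zig-zags $Z$ of degree at most $\bn$, the points containing a rescaled copy of $Z$ form a closed set that misses $Y$. Choose $R_Z\in\CV_{\bn}$ that vanishes on this set but not at $Y$. A large power of $\prod R_Z$ satisfies all the wheel conditions. By Lemma \ref{lem:cycle}, it does not lie in $\CS$.
\end{proof}

For example, if $d_i=2$, $d_j=3$ and $d_{ij}=-6$, the cycle $Y$ is
\begin{multline*}
(i,0)\to(i,4)\to(j,-2)\to(j,4)\to(i,-2)\\ \to(i,2)\to(i,6)\to(j,0)\to(j,6)\to(i,0).
\end{multline*}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
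Choose distinct primes $d_1,\dots,d_N>2N$. For each $i$, the Chinese remainder theorem gives an integer $\beta_i>2N$ such that
\begin{align*}
\beta_i&\equiv i \pmod{d_i},\\
\beta_i&\equiv j \pmod{d_j}\quad\text{if } i\to j,\\
\beta_i&\equiv 2i-j \pmod{d_j}\quad\text{if } j\to i .
\end{align*}
Put $\alpha_i=2i-\beta_i<0$. For an arrow $i\to j$, both $\beta_i$ and $\alpha_j$ are congruent to $i$ modulo $d_i$, and to $j$ modulo $d_j$. So $d_id_j$ divides $\beta_i-\alpha_j$, and we may set
$$
d_{ij}=d_{ji}=-2(\beta_i-\alpha_j).
$$
For non-adjacent $i\neq j$, set $d_{ij}=0$. This defines a symmetrizable Cartan matrix. Let $S_i$ be the string of color $i$ from height $2\alpha_i$ to height $2\beta_i$. It exists because $d_i$ divides $\beta_i-\alpha_i$.

(a) If $i\to j$, the only arrow from $S_i$ to $S_j$ goes from the top to the bottom. An arrow from $S_j$ to $S_i$ would give integers $r,r'\ge0$ with
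$$
rd_i+r'd_j=(\beta_j-\alpha_i)-(\beta_i-\alpha_j)=2(j-i).
$$
This is impossible, since $0<|2(j-i)|<\min(d_i,d_j)$.

(b) By (a), the cycles of $X$ correspond to those of $Q$, and a cycle that meets $S_i$ runs through all of $S_i$. So setting the horizontal variables to $0$ preserves admissibility. Conversely, take an admissible polynomial of $Q$. For each $\gamma:i\to j$, replace $t_\gamma$ by $t_\gamma+\sum t_{\gamma'}$, where $\gamma'$ runs over the arrows of $S_i$. Every new monomial still meets every cycle. Under the bar substitution, the new linear form becomes the difference of the rescaled variables at the bottoms of $S_j$ and $S_i$. So we obtain an admissible lift.

(c) By \eqref{eqn:local}, $\CS_X$ is generated by the $\bt^{F(\sigma)}$. Only shuffles of the $S_i$ survive the specialization, and the concatenations give the products \eqref{eqn:feedback}. Given any shuffle, order the strings by their first letters. If the arrow from $S_i$ to $S_j$ is not backward in the shuffle, then $i$ precedes $j$ in this order. So the shuffle gives a multiple of one of the products \eqref{eqn:feedback}.

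(d) If $Q$ is a cycle, then so is $X$. By Lemma \ref{lem:cycle}, $K_{\bn}\neq K'_{\bn}$ in a degree $\bn$ that involves all $N$ colors.
\end{proof}

\end{document}
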